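\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{df}[theorem]{Definition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{exa}[theorem]{\bf Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sH}{\mathscr{H}}
\newcommand{\Hfin}{\mathscr{H}_{\rm fin}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dom}{\mathrm{D}}
\newcommand{\Hf}{H_{\rm f}}
\newcommand{\Hfm}{H_{{\rm f},m}}
\newcommand{\Nf}{\mathrm{N}}
\newcommand{\Wr}{W_{\rm r}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\phih}{\hat\varphi}
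\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\ex}[1]{\langle #1\rangle}

\title{\sc A variational proof of the existence of the ground state of the massless semi-relativistic Pauli-Fierz model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Hidaka, Hiroshima and Sasaki that the Hamiltonian
\[
H=|\bp-\bA(\bx)|+\Hf+V(\bx)
\]
of a massless particle coupled to massless photons has a ground state.
The number of photons in a state of almost minimal energy is bounded by comparing
that state with a trial state whose soft photons are replaced by the vacuum.
Positivity and the logarithmic Sobolev inequality then show that a weak limit of such states is not zero.
Neither a pull-through formula nor a localization of photons is needed.
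The hypotheses are also weakened: any minimizing sequence along which
the expectation of $|\bx|$ is bounded yields a ground state.
\end{abstract}

\section{Introduction}
\subsection{The massless semi-relativistic Pauli-Fierz model}
This paper deals with the ground state of the semi-relativistic Pauli-Fierz (SRPF) model,
in which a spinless charged particle with relativistic kinetic energy is minimally coupled to
the quantized radiation field $\bA(\bx)$.
If the particle has no rest mass and the photon has mass $m\geq0$, the Hamiltonian reads
\[
H_m=|\bp-\bA(\bx)|+\Hfm+V(\bx),
\]
where $\Hfm$ is the energy of the free field and $V$ is an external potential.
We are interested in $H=H_0$, for which two difficulties occur together.
\begin{description}
\item[(massless photon)] There is no spectral gap, and a minimizing sequence may converge weakly to zero.
\item[(massless particle)] The kinetic energy is the square root of an operator without a positive lower bound,
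so commutators with it are hard to control.
\end{description}
Hidaka, Hiroshima and Sasaki \cite{hhs} proved that $H$ has a ground state,
provided that the operators $H_m$, $m>0$, have ground states $\Phi_m$ which are uniformly localized in $\bx$.
Our purpose is to give a simpler proof of this theorem.

\subsection{Simplification and the main result}
The proof in \cite{hhs} has four parts.
Stochastic integrals are used to show that $|\bp-\bA(\bx)|$ maps a core into the domain of $\Nf^{1/2}$,
where $\Nf$ is the number operator.
A pull-through formula for $a(k)\Phi_m$ is derived.
Its infrared singularity is removed by a decomposition of the commutator.
Finally, $k\mapsto a(k)\Phi_m$ is shown to be equicontinuous, which gives compactness in Fock space.

None of these steps appears below.
We realize the Fock space as $L^2(Q)$ in such a way that the unitaries $e^{i\tau A_\mu(\bx)}$ preserve positivity.
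Given a state $\Phi$ and $\sigma>0$, let $[\Phi]_\sigma$ be the $L^2$-norm of $\Phi$ with respect to the modes $|\bk|<\sigma$.
We regard it as a non-negative state in which these modes are empty.
It has the same particle density as $\Phi$, and we prove that
\begin{equation}\label{intro1}
\ex{H}_{[\Phi]_\sigma}+\ex{\Hf^{<\sigma}}_\Phi
\leq \ex{H}_\Phi+\frac{\pi}{4}\ex{|\bx|}_\Phi\int_{|\bk|<\sigma}\frac{|\phih(\bk)|^2}{|\bk|}d\bk .
\end{equation}
Here $\ex{\,\cdot\,}_\Phi$ is the expectation in $\Phi$, $\Hf^{<\sigma}$ is the energy of the modes $|\bk|<\sigma$,
and $\phih$ is the ultraviolet cutoff function.
By the variational principle, \eqref{intro1} bounds $\ex{\Hf^{<\sigma}}_\Phi$ when the energy of $\Phi$ is almost minimal.
The identity $\Nf=\int_0^\infty\sigma^{-2}\Hf^{<\sigma}d\sigma$ turns this into a bound on the number of photons.

For non-negative states a bound on $\Nf$ is all that is required of the photons.
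Indeed, if $\Psi\geq0$ is normalized, $u(\bx)=\norm{\Psi(\bx)}$ and $\Omega$ is the vacuum,
then the logarithmic Sobolev inequality gives
\begin{equation}\label{intro2}
\inner{u\otimes\Omega}{\Psi}\geq e^{-\ex{\Nf}_\Psi}.
\end{equation}
So compactness is needed only for the scalar functions $u$ on $\RR^3$.

The theorem of \cite{hhs} is Theorem \ref{main} below.
We deduce it from Theorem \ref{general}, which does not refer to a photon mass.
For confining potentials this also removes the need for the massive ground states of \cite{hh16}.
On the other hand, our argument gives neither the pointwise bound on $a(k)\Phi_m$ nor the strong convergence
of a subsequence of $\Phi_m$, which are obtained in the course of the proof in \cite{hhs}.

\subsection{Related work and organization}
Ground states of the non-relativistic Pauli-Fierz model were constructed in \cite{bfs,gll}.
The SRPF model was treated in \cite{kms} for a massive particle, and in \cite{hh16} for a massless particle and massive photons.
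The compactness argument of \cite{hhs} descends from \cite{ger,gll}.
Shorter arguments of that kind, based on the Fr\'echet-Kolmogorov theorem, are given for other models in \cite{hm,hin}.
They still require the pull-through formula and the continuity of $a(k)\Phi_m$ in $k$.

Several of our ingredients are known.
The representation in which the Pauli-Fierz semigroup preserves positivity is due to Hiroshima \cite{hir00,hir14},
who used it to prove uniqueness of ground states.
Lemma \ref{dia} is a diamagnetic inequality for vector-valued functions in the spirit of \cite{hsu},
and its proof uses the approximation behind Chernoff's product formula \cite{che}.
That the square root of a marginal density has lower kinetic energy goes back to \cite{ho}.
Lemma \ref{vac} is a case of Jensen's operator inequality.
The use of the diamagnetic and Hardy-Kato inequalities to control $|\bp-\bA(\bx)|^{-1}$ is taken from \cite{hhs}.
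The idea that positivity and hypercontractivity keep a weak limit from vanishing is due to Gross \cite{gro72},
and a lower bound on the overlap with the vacuum is also the key to Spohn's proof for a scalar field \cite{spo}.
We have not seen the comparison \eqref{intro1}, or its use in place of the pull-through formula, in the literature.

Section \ref{sec:def} contains the definitions and the statements.
In Section \ref{sec:pos} we estimate the kinetic and field energies of $[\Phi]_\sigma$.
In Section \ref{sec:num} we obtain \eqref{intro1} and the photon number bound.
In Section \ref{sec:proof} we show \eqref{intro2} and complete the proof.

\section{Definition of the model and main results}\label{sec:def}
\subsection{Definition of the model}
Let $\sF$ be the boson Fock space over $W=L^2(\RR^3\times\{1,2\})$, with vacuum $\Omega$
and creation operators $a^\dag(g)$, which are linear in $g\in W$.
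The Segal field $A(g)$ is the self-adjoint closure of $(a^\dag(g)+a^\dag(g)^*)/\sqrt2$.
With $\omega_m(\bk)=\sqrt{|\bk|^2+m^2}$ and $\omega=\omega_0$ we put
\[
\Nf=d\Gamma(1),\qquad \Hfm=d\Gamma(\omega_m),\qquad \Hf=d\Gamma(\omega).
\]
Fix measurable real polarization vectors, so that $\bk/|\bk|$, $\be(\bk,1)$, $\be(\bk,2)$ are orthonormal for a.e.\ $\bk$.
The radiation field at $\bx\in\RR^3$ has the components
\[
A_\mu(\bx)=A(g_{\mu,\bx}),\qquad
g_{\mu,\bx}(\bk,j)=e_\mu(\bk,j)\frac{\phih(\bk)}{\sqrt{\omega(\bk)}}e^{-i\bk\cdot\bx},\qquad \mu=1,2,3.
\]
The following conditions on $\phih$ are those of \cite{hhs}, and they are in force throughout the paper.
\begin{enumerate}
\item[\bf(A1)] $\phih(-\bk)=\overline{\phih(\bk)}$ and $\omega^{-1/2}\phih\in L^2(\RR^3)$.
\item[\bf(A2)] $\omega^{-1}\phih\in L^2(\RR^3)$ and $\omega^{3/2}\phih\in L^2(\RR^3)$.
\end{enumerate}
The state space is $\sH=L^2(\RR^3)\otimes\sF=L^2(\RR^3;\sF)$.
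On it we have the self-adjoint operators $p_\mu=-i\partial_{x_\mu}$ and $A_\mu=\int^\oplus A_\mu(\bx)d\bx$.
Let $\cD=\dom(|\bp|^2)\cap\bigcap_{n\geq1}\dom(\Nf^n)$.
Since $\bk\cdot\be(\bk,j)=0$, we have on $\cD$
\begin{equation}\label{T}
(\bp-\bA(\bx))^2=\sum_{\mu=1}^3\big(p_\mu^2-2A_\mu p_\mu+A_\mu^2\big).
\end{equation}
The definition of the model rests on two self-adjointness results, which are also the starting point of \cite{hhs}.

\begin{prop}[{\cite[Proposition 3.4]{hir14}}]\label{saT}
Under (A1) and (A2), the non-negative operator \eqref{T} is essentially self-adjoint on $\cD$.
\end{prop}

We write $T$ for its closure and $K=\sqrt T=|\bp-\bA(\bx)|$.

\begin{df}
Let $V:\RR^3\to\RR$ be measurable.
\begin{enumerate}
\item[\rm(1)] $V\in V_{\rm rel}$ means that $\dom(|\bp|)\subset\dom(V)$ and
$\norm{Vf}\leq a\norm{|\bp|f}+b\norm{f}$ on $\dom(|\bp|)$, with constants $0\leq a<1$ and $b\geq0$.
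\item[\rm(2)] $V\in V_{\rm conf}$ means that $V\in C^2(\RR^3)$, that $\partial_\mu V$ and $\partial_\mu^2V$ are bounded for $\mu=1,2,3$,
that $V(\bx)\to\infty$ as $|\bx|\to\infty$, and that $\dom(V)\subset\dom(|\bx|)$.
\end{enumerate}
\end{df}

In (1) the bound is relative to the free kinetic energy, as in \cite{hh15} and in the proof of \cite[Lemma 7.3]{hhs}.
Let $\Hfin$ be the linear span of the vectors $f\otimes a^\dag(h_1)\cdots a^\dag(h_n)\Omega$,
where $n\geq0$ and $f,h_1,\dots,h_n$ are smooth with compact support.

\begin{prop}[{\cite[Theorem 1.9]{hh15}}]\label{saH}
Assume (A1), (A2) and $V\in V_{\rm conf}\cup V_{\rm rel}$. For every $m\geq0$ the operator
$H_m=K+\Hfm+V$ is self-adjoint on $\dom(|\bp|)\cap\dom(V)\cap\dom(\Hfm)$, and $\Hfin$ is a core for it.
\end{prop}

We put $H=H_0$, $E_m=\inf\mathrm{spec}(H_m)$ and $E=E_0$.
A ground state of $H_m$ is a non-zero vector in $\ker(H_m-E_m)$.

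\subsection{Main results}
The remaining hypotheses of \cite{hhs} concern the massive model.
\begin{enumerate}
\item[\bf(A3)] For each $m>0$ the operator $H_m$ has a normalized ground state $\Phi_m$.
\item[\bf(A4)] $\sup_{0<m<m_0}\norm{(1+|\bx|^2)\Phi_m}<\infty$ for some $m_0>0$.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 2.8]{hhs}}]\label{main}
If (A1)--(A4) hold and $V\in V_{\rm conf}\cup V_{\rm rel}$, then $H$ has a ground state.
\end{theorem}

It is a consequence of the next theorem.

\begin{theorem}\label{general}
Assume (A1), (A2) and $V\in V_{\rm conf}\cup V_{\rm rel}$.
Suppose that there are unit vectors $\Phi_n\in\dom(H)$ with
\[
\lim_{n\to\infty}\inner{\Phi_n}{H\Phi_n}=E,\qquad \sup_n\norm{|\bx|^{1/2}\Phi_n}<\infty .
\]
Then $H$ has a ground state.
\end{theorem}

The following notation is used from now on.
If $B$ is a non-negative function of a self-adjoint operator, $\ex{B}_\Phi\in[0,\infty]$ is the integral of that function
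against the spectral measure of $\Phi$.
For $\Phi\in\sH$ we put $u_\Phi(\bx)=\norm{\Phi(\bx)}_\sF$. We also set
\[
\kappa=\norm{\phih/\omega}^2,\qquad c_\sigma=\int_{|\bk|<\sigma}\frac{|\phih(\bk)|^2}{|\bk|}d\bk .
\]
Then $\kappa<\infty$ by (A2), and
\begin{equation}\label{csigma}
c_\sigma\leq\kappa\sigma,\qquad \int_0^\infty\sigma^{-2}c_\sigma\,d\sigma=\kappa .
\end{equation}

\section{Positivity and bounds on the kinetic energy}\label{sec:pos}
\subsection{Schr\"odinger representation}
The map $f\mapsto\mathbf f=\sum_jf(\cdot,j)\be(\cdot,j)$ identifies $W$ with the space of square integrable transversal vector fields.
Let $\Wr$ be the set of those $f$ for which $\mathbf f(-\bk)=\overline{\mathbf f(\bk)}$.
This is a real Hilbert space whose complexification is $W$.
It is invariant under multiplication by bounded real functions of $|\bk|$.
It contains $g_{\mu,\bx}$, by (A1) and the identity
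$\sum_je_\mu(\bk,j)e_\lambda(\bk,j)=\delta_{\mu\lambda}-k_\mu k_\lambda/|\bk|^2$.

We use the Schr\"odinger representation over the real Hilbert space $i\Wr$; see \cite[Chapter I]{sim}.
Thus $\sF=L^2(Q,\nu)$ for a probability measure $\nu$, the vacuum is the constant $1$,
and the fields $A(if)$, $f\in\Wr$, are Gaussian random variables which generate the $\sigma$-algebra.
Inequalities between vectors of $\sF$ or of $\sH=L^2(\RR^3\times Q)$ are meant almost everywhere.
We need two standard facts.
\begin{enumerate}
\item[(P1)] $e^{-t\Hf}=\Gamma(e^{-t\omega})$ preserves positivity for $t\geq0$.
This is true of the second quantization of any real contraction \cite[Chapter I]{sim}.
\item[(P2)] $e^{iA(g)}$ preserves positivity for $g\in\Wr$.
\end{enumerate}
To see (P2), note that $e^{iA(g)}\Omega=e^{A(ig)-\norm{g}^2/2}\Omega$, and that
$e^{iA(g)}A(if)e^{-iA(g)}=A(if)-\inner{g}{f}$ for $f\in\Wr$ by the Weyl relations.
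With $X_\ell=A(if_\ell)$ and $F$ bounded and measurable, this gives
\[
e^{iA(g)}F(X_1,\dots,X_n)=e^{A(ig)-\norm{g}^2/2}\,F\big(X_1-\inner{g}{f_1},\dots,X_n-\inner{g}{f_n}\big).
\]
Such functions with $F\geq0$ are dense in the positive cone, and (P2) follows.

Fix $0<\sigma\leq\infty$. We mark by $>$ and $<$ the objects belonging to the modes $|\bk|\geq\sigma$ and $|\bk|<\sigma$.
The splitting $W=W^>\oplus W^<$ respects $\Wr$. Hence we may take
$(Q,\nu)=(Q^>\times Q^<,\nu^>\otimes\nu^<)$ and $\sF=\sF^>\otimes\sF^<$. Then
\[
e^{iA(g)}=e^{iA(g^>)}\otimes e^{iA(g^<)},\qquad \Hf=\Hf^>+\Hf^<,
\]
and (P1), (P2) hold in each factor.
We define the partial modulus of $\Phi\in\sH$ by
\[
[\Phi](\bx,q^>,q^<)=\Big(\int_{Q^<}|\Phi(\bx,q^>,q)|^2d\nu^<(q)\Big)^{1/2},
\]
and that of a vector of $\sF$ in the same way.
When the value of $\sigma$ matters we write $[\Phi]_\sigma$ and $\Hf^{<\sigma}$.
The function $[\Phi]$ does not depend on $q^<$, which means that it contains no photon with $|\bk|<\sigma$.
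Moreover
\begin{equation}\label{density}
[\Phi]\geq0,\qquad u_{[\Phi]}=u_\Phi,\qquad [\Phi]_\infty=u_\Phi\otimes\Omega .
\end{equation}
The triangle and Schwarz inequalities in $\sF^<$ give
\begin{equation}\label{tri}
[\Phi+\Psi]\leq[\Phi]+[\Psi],\qquad
\norm{[\Phi]-[\Psi]}\leq\norm{\Phi-\Psi},\qquad
|\inner{\Phi}{\Psi}|\leq\inner{[\Phi]}{[\Psi]} .
\end{equation}
The goal of this section is the following.

\begin{prop}\label{bounds}
For $\Phi\in\sH$ and $0<\sigma<\infty$,
\begin{align}
\ex{|\bp|}_{u_\Phi}&\leq\ex{K}_\Phi,\label{b1}\\
\ex{K}_{[\Phi]}&\leq\ex{K}_\Phi+\frac\pi4c_\sigma\ex{|\bx|}_\Phi,\label{b2}\\
\ex{\Hf}_{[\Phi]}&\leq\ex{\Hf^>}_\Phi .\label{b3}
\end{align}
\end{prop}

The proof follows three lemmas.

\begin{lem}\label{tensor}
Let $S$ be a bounded positivity preserving operator on $\sF^>$ and let $U$ be unitary on $\sF^<$.
Then $[(S\otimes U)\psi]\leq(S\otimes1)[\psi]$ for all $\psi\in\sF$.
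\end{lem}
\begin{proof}
Let $\xi\in\sF^<$ be a unit vector, and let $\inner{\xi}{\psi}_<\in L^2(Q^>)$ denote the inner product in the variable $q^<$ alone.
Then
\[
|\inner{\xi}{(S\otimes U)\psi}_<|=|S\inner{U^*\xi}{\psi}_<|\leq S|\inner{U^*\xi}{\psi}_<|\leq S[\psi].
\]
Take the supremum over a countable dense set of unit vectors $\xi$.
\end{proof}

\subsection{Two resolvent inequalities}
The function $1_{\{|\bk|\geq\sigma\}}\phih$ again satisfies (A1) and (A2).
Let $A_\mu^>$ and $T^>$ be the corresponding operators in $\sH$.
By Proposition \ref{saT}, $\cD$ is a core for $T^>$. If $\sigma=\infty$, then $T^>=|\bp|^2$.

\begin{lem}[Diamagnetic inequality]\label{dia}
For $0<\sigma\leq\infty$, $s>0$ and $\Phi\in\sH$,
\[
\inner{\Phi}{(T+s)^{-1}\Phi}\leq\inner{[\Phi]}{(T^>+s)^{-1}[\Phi]} .
\]
\end{lem}
\begin{proof}
For $t>0$ define the contraction $F_t$ and the bounded operator $B_t$ by
\[
F_t=\frac16\sum_{\mu=1}^3\ \sum_{\tau=\pm\sqrt{6t}}e^{-i\tau A_\mu}e^{i\tau p_\mu},\qquad B_t=\frac{1-F_t}{t}.
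\]
Define $F_t^>$ and $B_t^>$ likewise with $A_\mu^>$. By the Neumann series,
\begin{equation}\label{neumann}
(B_t+s)^{-1}=\sum_{\ell=0}^\infty\frac{t}{(1+st)^{\ell+1}}F_t^\ell,\qquad \norm{(B_t+s)^{-1}}\leq\frac1s,
\end{equation}
and the same holds for $B_t^>$.

The operator $e^{i\tau p_\mu}$ is a translation in $\bx$, so $[e^{i\tau p_\mu}\Phi]=e^{i\tau p_\mu}[\Phi]$.
By (P2) and Lemma \ref{tensor}, applied for each $\bx$, we have $[e^{-i\tau A_\mu}\Phi]\leq e^{-i\tau A_\mu^>}[\Phi]$.
Hence $[F_t\Phi]\leq F_t^>[\Phi]$.
As $F_t^>$ preserves positivity, iteration gives $[F_t^\ell\Phi]\leq(F_t^>)^\ell[\Phi]$.
From \eqref{tri} and \eqref{neumann} we conclude that
\begin{equation}\label{approx}
|\inner{\Phi}{(B_t+s)^{-1}\Phi}|\leq\inner{[\Phi]}{(B_t^>+s)^{-1}[\Phi]} .
\end{equation}

It remains to let $t\to0$.
If $\Psi\in\cD$, then $\Psi\in\dom(p_\mu^2)\cap\dom(A_\mu^2)$ and $p_\mu\Psi\in\dom(\Nf^{1/2})\subset\dom(A_\mu)$.
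Expanding first $e^{i\tau p_\mu}$ and then $e^{-i\tau A_\mu}$, we find
\[
e^{-i\tau A_\mu}e^{i\tau p_\mu}\Psi
=\Psi+i\tau(p_\mu-A_\mu)\Psi-\frac{\tau^2}{2}\big(p_\mu^2-2A_\mu p_\mu+A_\mu^2\big)\Psi+o(\tau^2).
\]
The terms linear in $\tau$ cancel in $F_t$, so $B_t\Psi\to T\Psi$ by \eqref{T}. Therefore
\[
(B_t+s)^{-1}(T+s)\Psi-\Psi=(B_t+s)^{-1}(T-B_t)\Psi\to0 .
\]
Since $(T+s)\cD$ is dense, this and the bound in \eqref{neumann} show that $(B_t+s)^{-1}\to(T+s)^{-1}$ strongly.
In the same way $(B_t^>+s)^{-1}\to(T^>+s)^{-1}$ strongly, and the lemma follows from \eqref{approx}.
\end{proof}

\begin{lem}\label{vac}
Let $P$ be the orthogonal projection onto the states with no photon in $|\bk|<\sigma$.
For $\Psi\in P\sH$ and $s>0$,
\[
\inner{\Psi}{(T^>+c_\sigma+s)^{-1}\Psi}\leq\inner{\Psi}{(T+s)^{-1}\Psi}.
\]
\end{lem}
\begin{proof}
The projection $P$ maps $\cD$ into itself and commutes there with $T^>$.
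So $P$ reduces $T^>$, and $P\cD$ is a core for the part of $T^>$ in $P\sH$.
Let $\Xi\in P\cD$ and put $A_\mu^<=A_\mu-A_\mu^>$.
The vector $(p_\mu-A_\mu^>)\Xi$ has no photon in $|\bk|<\sigma$, whereas $A_\mu^<\Xi$ has exactly one.
They are therefore orthogonal.
Also $\frac12\sum_\mu\norm{g_{\mu,\bx}^<}^2=c_\sigma$ for every $\bx$. Hence
\[
\inner{\Xi}{T\Xi}=\sum_{\mu=1}^3\Big(\norm{(p_\mu-A_\mu^>)\Xi}^2+\norm{A_\mu^<\Xi}^2\Big)
=\inner{\Xi}{(T^>+c_\sigma)\Xi}.
\]
Since $\norm{(T+s)^{1/2}\Xi-(T+s)^{-1/2}\Psi}^2\geq0$, it follows that
\[
\inner{\Psi}{(T+s)^{-1}\Psi}\geq2\,\mathrm{Re}\inner{\Xi}{\Psi}-\inner{\Xi}{(T^>+c_\sigma+s)\Xi}.
\]
Now let $\Xi$ tend to $(T^>+c_\sigma+s)^{-1}\Psi$ in the graph norm of $T^>$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bounds}]
For $\lambda\geq0$, with $0^{-1/2}=\infty$, we have
\begin{equation}\label{sqrt}
\lambda^{1/2}=\frac2\pi\int_0^\infty\Big(1-\frac{t^2}{\lambda+t^2}\Big)dt,\qquad
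\lambda^{-1/2}=\frac2\pi\int_0^\infty\frac{dt}{\lambda+t^2}.
\end{equation}
The integrands are non-negative, so these formulae may be integrated against any spectral measure.

Write $u=u_\Phi$. Lemma \ref{dia} with $\sigma=\infty$ reads
$\inner{\Phi}{(T+t^2)^{-1}\Phi}\leq\inner{u}{(|\bp|^2+t^2)^{-1}u}$.
As $\norm{u}=\norm{\Phi}$, the first formula in \eqref{sqrt} gives \eqref{b1}. The second gives
\begin{equation}\label{kato}
\ex{K^{-1}}_\Phi\leq\ex{|\bp|^{-1}}_u\leq\frac\pi2\ex{|\bx|}_u=\frac\pi2\ex{|\bx|}_\Phi .
\end{equation}
Here we used the Hardy-Kato inequality $|\bx|^{-1}\leq\frac\pi2|\bp|$ in $L^2(\RR^3)$ \cite{her},
with $\bx$ and $\bp$ interchanged by the Fourier transform.

Now let $\sigma<\infty$. By Lemmas \ref{dia} and \ref{vac},
\[
\inner{\Phi}{(T+c_\sigma+t^2)^{-1}\Phi}
\leq\inner{[\Phi]}{(T^>+c_\sigma+t^2)^{-1}[\Phi]}
\leq\inner{[\Phi]}{(T+t^2)^{-1}[\Phi]} .
\]
Together with $\norm{[\Phi]}=\norm{\Phi}$ and \eqref{sqrt}, this yields
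$\ex{K}_{[\Phi]}\leq\ex{\sqrt{T+c_\sigma}}_\Phi$.
Since $\sqrt{\lambda+c}\leq\sqrt\lambda+c/(2\sqrt\lambda)$, the bound \eqref{b2} follows from \eqref{kato}.

Finally, (P1), Lemma \ref{tensor} and \eqref{tri} give
$\inner{\Phi}{e^{-t\Hf^>}\Phi}\leq\inner{[\Phi]}{e^{-t\Hf^>}[\Phi]}$.
Subtract both sides from $\norm{\Phi}^2$, divide by $t$ and let $t\downarrow0$.
By monotone convergence $\ex{\Hf^>}_{[\Phi]}\leq\ex{\Hf^>}_\Phi$.
This is \eqref{b3}, because $\Hf^<[\Phi]=0$.
\end{proof}

\section{Photon number bound}\label{sec:num}
Let $V=V_+-V_-\in V_{\rm conf}\cup V_{\rm rel}$, with $V_\pm$ the positive and negative parts.
There are $0\leq\alpha<1$ and $\beta\geq0$ such that $V_-\leq\alpha|\bp|+\beta$ as forms in $L^2(\RR^3)$.
Indeed, $V_-$ is bounded if $V\in V_{\rm conf}$, and if $V\in V_{\rm rel}$ the relative operator bound
implies a relative form bound \cite[Theorem X.18]{rs2}. By \eqref{b1},
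\[
\ex{V_-}_\Phi=\ex{V_-}_{u_\Phi}\leq\alpha\ex{K}_\Phi+\beta\norm{\Phi}^2 .
\]
Therefore the form
\[
\cE(\Phi)=\ex{K}_\Phi+\ex{\Hf}_\Phi+\int_{\RR^3}Vu_\Phi^2\,d\bx,\qquad
\dom(\cE)=\dom(K^{1/2})\cap\dom(\Hf^{1/2})\cap\dom(V_+^{1/2}),
\]
is closed and bounded from below, and
\begin{equation}\label{coercive}
\cE(\Phi)\geq(1-\alpha)\ex{|\bp|}_{u_\Phi}-\beta\norm{\Phi}^2 .
\end{equation}
The self-adjoint operator associated with $\cE$ extends $H$, so it equals $H$ by Proposition \ref{saH}.
In particular $E>-\infty$, and $\cE(\Phi)\geq E$ for all unit vectors $\Phi\in\dom(\cE)$.

We shall prove that a state of almost minimal energy contains few photons once the softest ones are removed.

\begin{prop}\label{number}
Let $\eps>0$, and let $\Phi\in\dom(\cE)$ be a unit vector with
$\cE(\Phi)\leq E+\eps$ and $\frac\pi4\ex{|\bx|}_\Phi\leq L<\infty$.
Then $\Psi=[\Phi]_\eps$ belongs to $\dom(\cE)$, and
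\[
\cE(\Psi)\leq E+(1+L\kappa)\eps,\qquad \ex{\Nf}_\Psi\leq1+2L\kappa .
\]
\end{prop}
\begin{proof}
Let $\Xi\in\dom(\cE)$ satisfy $\frac\pi4\ex{|\bx|}_\Xi\leq L$, and let $0<\sigma<\infty$.
By \eqref{density}, the expectations of $V_\pm$ in $[\Xi]_\sigma$ and in $\Xi$ agree.
Adding \eqref{b2} and \eqref{b3}, we see that $[\Xi]_\sigma\in\dom(\cE)$ and
\begin{equation}\label{compare}
\cE([\Xi]_\sigma)+\ex{\Hf^{<\sigma}}_\Xi\leq\cE(\Xi)+Lc_\sigma .
\end{equation}
This is \eqref{intro1}. We apply it twice.

With $\Xi=\Phi$ and $\sigma=\eps$ it gives the bound on $\cE(\Psi)$, because $c_\eps\leq\kappa\eps$.
Next take $\Xi=\Psi$, which is allowed since $u_\Psi=u_\Phi$.
As $[\Psi]_\sigma$ is a unit vector, $\cE([\Psi]_\sigma)\geq E$, and so
\[
\ex{\Hf^{<\sigma}}_\Psi\leq(1+L\kappa)\eps+Lc_\sigma\qquad\text{for all }\sigma>0 .
\]
For $\sigma\leq\eps$ the left-hand side is zero, since $\Psi$ has no photon in $|\bk|<\eps$.
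Now $\Hf^{<\sigma}=d\Gamma(|\bk|1_{\{|\bk|<\sigma\}})$, and
$\int_0^\infty\sigma^{-2}|\bk|1_{\{|\bk|<\sigma\}}d\sigma=1$ for $\bk\neq0$.
By Tonelli's theorem and \eqref{csigma},
\[
\ex{\Nf}_\Psi=\int_\eps^\infty\ex{\Hf^{<\sigma}}_\Psi\frac{d\sigma}{\sigma^2}\leq(1+L\kappa)+L\kappa .\qedhere
\]
\end{proof}

\section{Proof of the main results}\label{sec:proof}
We begin with a general lemma, which does not involve the Hamiltonian.
It rests on the logarithmic Sobolev inequality of Gross \cite{gro75}:
for non-zero $\psi\in\dom(\Nf^{1/2})\subset L^2(Q,\nu)$,
\begin{equation}\label{lsi}
\int_Q|\psi|^2\log\frac{|\psi|}{\norm{\psi}}\,d\nu\leq\norm{\Nf^{1/2}\psi}^2 .
\end{equation}

\begin{lem}\label{overlap}
If $\Psi\in\sH$ is a non-negative unit vector with $\ex{\Nf}_\Psi<\infty$, then
\[
\inner{u_\Psi\otimes\Omega}{\Psi}\geq e^{-\ex{\Nf}_\Psi}.
\]
\end{lem}
\begin{proof}
Put $u=u_\Psi$, and consider the probability measure $d\rho=\Psi^2\,d\bx\,d\nu$ on $\RR^3\times Q$.
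Both $\Psi$ and $u$ are strictly positive $\rho$-almost everywhere.
The negative part of $\Psi^2\log(\Psi/u)$ is at most $u^2$, which is integrable.
So we may apply \eqref{lsi} to $\Psi(\bx)$ and integrate over $\bx$, obtaining
$\int\log(\Psi/u)\,d\rho\leq\ex{\Nf}_\Psi$. By Jensen's inequality,
\[
\inner{u\otimes\Omega}{\Psi}=\int\frac{u}{\Psi}\,d\rho
\geq\exp\Big(-\int\log\frac{\Psi}{u}\,d\rho\Big)\geq e^{-\ex{\Nf}_\Psi}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Put $L=\frac\pi4\sup_n\ex{|\bx|}_{\Phi_n}$, and choose $\eps_n>0$ with $\eps_n\to0$ and $\cE(\Phi_n)\leq E+\eps_n$.
By Proposition \ref{number}, the non-negative unit vectors $\Psi_n=[\Phi_n]_{\eps_n}$ satisfy
\[
\cE(\Psi_n)\to E,\qquad \ex{\Nf}_{\Psi_n}\leq1+2L\kappa .
\]
Let $u_n=u_{\Psi_n}=u_{\Phi_n}$. The sequence $\ex{|\bx|}_{u_n}$ is bounded by hypothesis, and $\ex{|\bp|}_{u_n}$ is bounded by \eqref{coercive}.
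By Rellich's criterion \cite[Theorem XIII.65]{rs4}, these two bounds make $\{u_n\}$ relatively compact in $L^2(\RR^3)$.
Passing to a subsequence, we may assume that $u_n\to u$ in norm and $\Psi_n\to\Psi$ weakly.
Lemma \ref{overlap} then gives
\[
\inner{u\otimes\Omega}{\Psi}=\lim_{n\to\infty}\inner{u_n\otimes\Omega}{\Psi_n}\geq e^{-1-2L\kappa},
\]
so $\Psi\neq0$. For every $\Xi\in\dom(H)$,
\[
|\inner{(H-E)\Xi}{\Psi_n}|\leq\norm{(H-E)^{1/2}\Xi}\,\big(\cE(\Psi_n)-E\big)^{1/2}\to0 .
\]
Thus $\Psi$ is orthogonal to the range of $H-E$.
Since $H$ is self-adjoint, $\Psi\in\dom(H)$ and $H\Psi=E\Psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\omega\leq\omega_m\leq\omega+m$.
Hence $\Phi_m\in\dom(H)$, and for every unit vector $\Xi\in\Hfin$,
\[
E\leq\inner{\Phi_m}{H\Phi_m}\leq E_m\leq\inner{\Xi}{H\Xi}+m\ex{\Nf}_\Xi .
\]
Let $m\to0$ and take the infimum over $\Xi$.
As $\Hfin$ is a core for $H$, we find that $\inner{\Phi_m}{H\Phi_m}\to E$.
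By (A4), $\norm{|\bx|^{1/2}\Phi_m}$ is bounded for $0<m<m_0$.
So Theorem \ref{general} applies to the sequence $\Phi_{m_n}$ for any $m_n\in(0,m_0)$ with $m_n\to0$.
\end{proof}

We close with a case in which (A3) and (A4) can be dispensed with.

\begin{exa}
Assume (A1), (A2) and $V\in V_{\rm conf}$.
By the closed graph theorem, the inclusion $\dom(V)\subset\dom(|\bx|)$ implies $|\bx|\leq C(|V(\bx)|+1)$ for some $C$.
Since $V$ is bounded from below and $K+\Hf\geq0$, the expectation of $|\bx|$ is bounded along every minimizing sequence for $H$.
Hence $H$ has a ground state by Theorem \ref{general}.
In \cite{hhs} this conclusion relies on the existence and the uniform decay of the massive ground states \cite{hh16,hir14}.
\end{exa}

\end{document}
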